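\documentclass{iopart}
\usepackage{iopams}

\newcommand{\bra}{\left\langle}
\newcommand{\ket}{\right\rangle}
\newcommand{\der}[2]{\frac{d #1}{d #2}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\IMSR}{I_{\rm MSR}}

\begin{document}

\title{Entropy as a Noether invariant in a Langevin equation:
finite systems, phase coexistence and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{05.70.Ln, 05.40.-a}

\begin{abstract}
The symmetry that makes entropy a Noether invariant of a Langevin equation
is known for trajectories that stay within $O(\epsilon)$ of equilibrium,
where $\epsilon$ is the driving speed. We remove this restriction. For a
thermally isolated system of size $N$ with a concave entropy, we prove
that the symmetry breaking term is at most of order $N\epsilon^{1/3}$ in
the full path integral, for every $N$ and for finite transformations.
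Critical points and phase coexistence are allowed. For a single
thermodynamic variable, the bound improves to $N\epsilon^{1/2}$.
Both exponents are optimal. At finite $N$, the invariant is the volume
entropy, and it is unique up to reparametrization.
\end{abstract}

\section{Introduction}

Noether's theorem traces a conservation law back to a continuous symmetry
of an action. The entropy of a thermally isolated system is constant in a
quasi-static process, so one may look for the symmetry behind this law.
For classical particles, Sasa and Yokokura identified it as the
non-uniform time translation
\begin{equation}
t\to t+\eta\hbar\beta, \label{eq:SY}
\end{equation}
where $\eta$ is a small parameter and $\beta$ is the inverse
temperature~\cite{SY}. Related results are known for quantum
systems~\cite{SSY} and in contact geometry~\cite{BGT}. For stochastic
dynamics, Minami and Sasa found a symmetry of the
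Martin--Siggia--Rose--Janssen--de Dominicis (MSRJD) action~\cite{MSR} of a
Langevin equation~\cite{MS}. Beyen and Maes extended it to macroscopic
gradient flows~\cite{BM1} and to GENERIC dynamics~\cite{BM2}.

In~\cite{MS,BM1,BM2}, the variation of the action is evaluated only on
trajectories that stay within $O(\epsilon)$ of the instantaneous
equilibrium, where $\epsilon$ is the driving speed. This leaves out two
situations. First, a system of finite size $N$ has relative fluctuations
of order $N^{-1/2}$, so its actual trajectories leave this class as
$\epsilon\to0$. Second, when the Hessian of the entropy degenerates, as at
a critical point or at phase coexistence, even the noiseless trajectory
can lag by much more than $\epsilon$. This case is explicitly excluded
in~\cite{BM2}. We are therefore led to ask whether the symmetry holds in
the whole path integral, with an error that is uniform in $N$.

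In this study, we show that it does whenever the entropy is concave. The
symmetry breaking term $B$ satisfies
\begin{equation}
\ln\bra e^{\eta|B|}\ket\le C_\eta N\epsilon^{\alpha},\qquad
\alpha=\cases{1/2&for one variable,\\ 1/3&for two or more variables,}
\label{eq:uniform}
\end{equation}
for all $\eta>0$, $N\ge1$ and $\epsilon\le1$. The constant is independent
of $N$, $\epsilon$, the number of variables and the curvature of the
entropy. In particular, the entropy change per particle vanishes whichever
of the thermodynamic and quasi-static limits is taken first. Neither
exponent can be increased. We also classify the invariants at finite $N$.

The invariant is the volume entropy, whose adiabatic invariance in
Hamiltonian systems is classical~\cite{Hertz,Ott,Jarzynski}. At fixed $N$,
its conservation in our model could also be obtained by stochastic
averaging~\cite{Khasminskii}, but without control over the dependence on
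$N$. Dissipation is known to be $O(\epsilon)$ in linear
response~\cite{SC}, and fractional powers have been found for particular
transitions~\cite{Deffner,WCQ}. Non-asymptotic estimates for the Jarzynski
equality are given in~\cite{GTC} in terms of a Wasserstein action, whose
value per particle can diverge with $N$ at coexistence. To our knowledge,
(\ref{eq:uniform}) and its optimality are new.

Technically, we tilt the entropy by a small linear term in the direction
of the driving. The tilted volume entropy stays close to the original one,
and its growth can be controlled without a spectral gap. We combine this
with standard tools, namely Davies' exponential weights~\cite{Davies}, the
$L^2$ bound for Feynman--Kac semigroups~\cite{Wu}, and the HWI
inequality~\cite{OV,Villani}.

The paper proceeds as follows. Sec.~\ref{setup} defines the model and its
action. Sec.~\ref{sec:symmetry} introduces the transformation, states the
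main inequality, and deduces the symmetry and the uniqueness of the
invariant. Sec.~\ref{sec:inequality} proves the main inequality.
Sec.~\ref{sec:examples} shows that the exponents are optimal, and
Sec.~\ref{remarks} contains concluding remarks. Entropy is measured in
units of the Boltzmann constant.

\section{Setup}\label{setup}

\subsection{Model}

Let $U$ be the internal energy, and let $x=(x_1,\dots,x_d)$ be the other
thermodynamic variables. They range over a compact convex set
$K\subset\mathbb{R}^d$ of diameter $\ell$. The entropy function is
$S(U,x)$. External forces $\lambda\in\mathbb{R}^d$ act on $x$, and the
total energy is $E=U+\lambda\cdot x$. We write
\begin{equation}
\tilde S(x;E,\lambda)=S(E-\lambda\cdot x,x),
\end{equation}
and $\nabla$ denotes the derivative in $x$ at fixed $E$ and $\lambda$. The
time evolution is given by the It\^o equation
\begin{eqnarray}
\der{x}{t}=F+\sqrt{2\Lm}\,\xi,\qquad
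F=\Lm\nabla\tilde S+\nabla\cdot\Lm+v, \label{eq:x}\\
\der{E}{t}=x\cdot\der{\lambda}{t}, \label{eq:E}
\end{eqnarray}
where $\xi$ is a standard Gaussian white noise and $x$ is reflected at
$\partial K$ in the conormal direction of $\Lm$. The symmetric Onsager
matrix $\Lm(x;E,\lambda)$ has all its eigenvalues at least $L>0$. The drift
$v(x;E,\lambda)$ is tangent to $\partial K$ and satisfies
$\nabla\cdot(e^{\tilde S}v)=0$, so detailed balance is not required. The
coefficients and $\partial K$ are smooth, and the solution is then
unique~\cite{LS}. Corners are allowed if $\Lm=L$ and $v=0$~\cite{Tanaka}.
The piston of~\cite{MS}, placed between two stops, is the case $d=1$,
$\Lm=L$, $v=0$, with $x$ the volume and $\lambda$ the pressure.

We assume that $\tilde S$ is concave in $x$, which is true if $S$ is
concave. We do not assume strict concavity. If $E(0)$ is bounded,
(\ref{eq:E}) confines $(E,\lambda)$ to a compact set. Smoothness and
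concavity are needed only on a neighborhood $\mathcal{R}$ of that set.

\subsection{Volume entropy}

Let $m=e^{S(U,x)}dU\,dx$, and let $\|\cdot\|$ be the norm of $L^2(m)$. We
assume that
\begin{equation}
\Omega(E,\lambda)=\int_K dx\int_{-\infty}^{E-\lambda\cdot x}dU\,e^{S(U,x)}
\end{equation}
is finite, and define the volume entropy $\Sigma=\ln\Omega$. With
$\omega=\partial_E\Omega$, the stationary distribution on an energy shell
is $\mu(dx)=e^{\tilde S}dx/\omega$. For every $\lambda$, we have
$m=\omega\,dE\,\mu(dx)$. Differentiation gives
\begin{equation}
\partial_E\Sigma=\beta\equiv\frac{\omega}{\Omega},\qquad
\nabla_\lambda\Sigma=-\beta\bar x,\qquad \bar x\equiv\int x\,d\mu .
\label{eq:first}
\end{equation}
The entropy used in~\cite{MS} is $S_*=\ln\omega=\Sigma+\ln\beta$, which
agrees with $\Sigma$ to leading order in $N$. We let $b<\infty$ be an upper
bound for the inverse temperature, in the sense that
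\begin{equation}
e^{S(U,x)}\le b\int_{-\infty}^{U}dU'\,e^{S(U',x)} \label{eq:b}
\end{equation}
for $U=E-\lambda\cdot x$, $(E,\lambda)\in\mathcal{R}$ and $x\in K$. For an
ideal gas with $e^S\propto U^{C}V^N$, one may take $b=(C+1)/U_{\min}$.

The initial state has a density $\rho_0$ with respect to $m$, supported in
a bounded range of energies on which $\Sigma\le\Sigma_0$. It enters our
estimates only through
\begin{equation}
M=e^{\Sigma_0/2}\|\rho_0\| .
\end{equation}
For the microcanonical ensemble on the shell
$\Sigma_0-\sigma\le\Sigma\le\Sigma_0$, we have $M=(1-e^{-\sigma})^{-1/2}$,
independently of the system size.

\subsection{Quasi-static processes}

We consider a continuous, piecewise smooth protocol $\lambda(t)$,
$0\le t\le t_f$. We write $\dot\lambda=|\dot\lambda|u$ with a piecewise
smooth unit vector $u(t)$, and let
\begin{equation}
|\dot\lambda|\le\epsilon,\qquad D=\int_0^{t_f}dt\,|\dot\lambda|,\qquad
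\Theta=2+\int_0^{t_f}|du| ,
\end{equation}
where the last integral includes the jumps of $u$. A quasi-static process
is obtained by putting $\lambda(t)=\bar\lambda(\epsilon t)$ and letting
$\epsilon\to0$. The length $D$ and the turning $\Theta$ then remain fixed.
A straight protocol has $\Theta=2$.

When we discuss the dependence on the system size, we use the extensive
scaling
\begin{equation}
\ell=O(N),\qquad 1/L=O(1/N),\qquad b,\,D,\,\Theta,\,M=O(1).
\label{eq:ext}
\end{equation}

\subsection{MSRJD formalism}

We introduce response variables $\pi$ and $\theta$ for $x$ and $E$. The
action of (\ref{eq:x}) and (\ref{eq:E}) is
\begin{equation}
\IMSR=\int_0^{t_f}dt\left[-i\pi\cdot(\dot x-F)-\pi\cdot\Lm\pi
-i\theta(\dot E-x\cdot\dot\lambda)\right],
\end{equation}
apart from a wall term that does not contain $\theta$. Integrating over
$\theta$ imposes (\ref{eq:E}) and, for the piston, returns the action
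of~\cite{MS} in the It\^o convention. We denote by $\bra\cdot\ket$ the
average over all trajectories with the weight $e^{\IMSR}$ and the initial
density $\rho_0$. This is the expectation for the process defined above,
and all our estimates are proved directly for that process.

\section{Symmetry}\label{sec:symmetry}

\subsection{Transformation}

Following~\cite{MS}, we regard a function $\Phi(x,E,\lambda)$ as the
generator of
\begin{equation}
\pi\to\pi+i\eta\nabla\Phi,\qquad \theta\to\theta+i\eta\,\partial_E\Phi ,
\label{eq:gen}
\end{equation}
with $x$ and $E$ unchanged. The choice in~\cite{MS} is $\Phi=\tilde S$. We
take $\Phi=\Sigma$ instead, which gives
\begin{equation}
\pi\to\pi,\qquad\theta\to\theta+i\eta\beta(E,\lambda). \label{eq:trans}
\end{equation}
The action is linear in $\theta$. Using (\ref{eq:first}), we thus find for
every trajectory and every finite real $\eta$ that
\begin{equation}
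\IMSR\to\IMSR+\eta\,\Delta\Sigma-\eta B,\qquad
B=\int_0^{t_f}dt\,\beta\,(x-\bar x)\cdot\dot\lambda , \label{eq:var}
\end{equation}
where $\Delta\Sigma=\Sigma(t_f)-\Sigma(0)$. The term $\eta\Delta\Sigma$ is
a boundary term, and $B$ breaks the symmetry. The corresponding
Ward--Takahashi identity is
\begin{equation}
\Delta\Sigma=B , \label{eq:WT}
\end{equation}
which holds on almost every trajectory by (\ref{eq:E}) and the chain rule.
Hence (\ref{eq:trans}) is a symmetry of the path integral, with the Noether
invariant $\Sigma$, to the extent that the factor $e^{-\eta B}$ can be
dropped. This is not evident, because $B$ integrates a quantity of order
$\epsilon$ over a time of order $1/\epsilon$.

\subsection{Main inequality}

Let $c$ be a logarithmic Sobolev constant of the shells in $\mathcal{R}$,
that is,
\begin{equation}
\int f^2\ln f^2\,d\mu\le c\int|\nabla f|^2d\mu\qquad
\mbox{whenever }\int f^2d\mu=1 . \label{eq:LSI}
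\end{equation}
If the Hessian of $\tilde S$ is at most $-\gamma<0$, the Bakry--\'Emery
criterion allows $c=2/\gamma$. Adding a function of oscillation $r$ to
$\tilde S$ multiplies the constant by at most $e^r$, by the Holley--Stroock
lemma (see~\cite{BGL} for both results). We apply these facts to
$\tilde S-|x-x_c|^2/\ell^2$ with $x_c\in K$, and see that $c=3\ell^2$ is
admissible for every concave $\tilde S$.

Our main result is the following. {\it Under the assumptions of
Sec.~\ref{setup}, for every real $\eta$ and every driving speed,}
\begin{equation}
\bra e^{\eta B}\ket\le M\left[e^{G(\eta)}+e^{G(\eta+1)}\right],
\label{eq:main}
\end{equation}
{\it where $G$ is any one of the functions}
\begin{eqnarray}
G_1(a)=2\left(\frac{\Theta^2b^2D\ell^4\epsilon}{L}\right)^{1/3}|a|^{4/3},
\label{eq:G1}\\
G_2(a)=\Theta\left(\frac{8b\ell^3\epsilon}{L}\right)^{1/2}|a|^{3/2}
\qquad(d=1\mbox{ only}), \label{eq:G2}\\
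G_3(a)=\frac{\Theta bc\ell\epsilon}{L}\,a^2 . \label{eq:G3}
\end{eqnarray}
The functions $G_1$ and $G_2$ contain neither $d$ nor any derivative of $S$
with respect to $x$. We prove (\ref{eq:main}) in
Sec.~\ref{sec:inequality}, and first draw its consequences.

Adding (\ref{eq:main}) for $\eta=\pm\zeta$ and using Jensen's inequality,
we obtain
\begin{equation}
\ln\bra e^{\eta|B|}\ket\le\frac{\eta}{\zeta}\left[\ln4M+G(\zeta+1)\right],
\qquad 0<\eta\le\zeta . \label{eq:abs}
\end{equation}
Under (\ref{eq:ext}), the coefficients of $G_1$, $G_2$ and $G_3$ are
$O(N\epsilon^{1/3})$, $O(N\epsilon^{1/2})$ and $O(N^2\epsilon)$, where we
have used $c=3\ell^2$. Let $\epsilon\le1$ and $\zeta_0=\max(1,\eta)$. If
$N\epsilon^\alpha\ge1$, we use (\ref{eq:abs}) with $\zeta=\zeta_0$ and
$G=G_1$, or $G=G_2$ for $d=1$. If $N\epsilon^\alpha<1$, we use $G=G_3$ and
$\zeta=\zeta_0/(N\sqrt\epsilon)$. The bracket is then bounded, and the
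right-hand side is $O(N\sqrt\epsilon)$. The two cases together prove
(\ref{eq:uniform}). In particular,
$\bra|\Delta\Sigma|\ket\le CN\epsilon^\alpha$ for all $N$.

The estimate also controls rare trajectories. We apply Markov's inequality
to (\ref{eq:abs}) with $G=G_1$ and with $\eta=\zeta$ a small multiple of
$r^3/\epsilon$. This gives constants $C_1,C_2>0$ such that
\begin{equation}
{\rm Prob}\left(|\Delta\Sigma|\ge Nr\right)\le4M\,e^{-C_1Nr^4/\epsilon}
\qquad\mbox{for }r\ge C_2\epsilon^{1/3}.
\end{equation}

If the Hessian of $\tilde S$ is at most $-\gamma_0/N$ with $\gamma_0>0$
fixed, then $c=O(N)$ and $G_3=O(N\epsilon)a^2$. The same argument bounds
$\ln\bra e^{\eta|B|}\ket$ by $C_\eta(N\epsilon+\sqrt{N\epsilon})$. For
$N\to\infty$, this recovers the $O(\epsilon)$ error per particle
of~\cite{MS,BM1,BM2}, now without any restriction on the trajectories.

Finally, we fix $N$ and take $\zeta=\epsilon^{-1/2}$ and $G=G_3$. Then
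$\bra e^{\zeta|B|}\ket$ stays bounded as $\epsilon\to0$. For
$|\eta|\le\zeta/4$, we have
$|e^{-\eta B}-1|\le4|\eta|\sqrt\epsilon\,e^{\zeta|B|/2}$. Therefore, every
functional $\Ob$ of the trajectory satisfies
\begin{equation}
\left|\bra\Ob\,e^{-\eta B}\ket-\bra\Ob\ket\right|
\le C|\eta|\sqrt\epsilon\,\bra\Ob^2\ket^{1/2}. \label{eq:fixedN}
\end{equation}
The whole one-parameter group (\ref{eq:trans}) thus becomes a symmetry of
the path integral in the quasi-static limit, at any finite $N$.

\subsection{Uniqueness of the invariant}

The transformation (\ref{eq:gen}) is a shift of integration variables and
leaves the path weight unchanged. Once the boundary term $\eta\Delta\Phi$
is removed from the transformed action, the weight is therefore multiplied
by $e^{-\eta\Delta\Phi}$. A symmetry in the sense of (\ref{eq:fixedN})
thus requires $\Delta\Phi\to0$ in probability. Suppose that a continuous
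function $\Phi(x,E,\lambda)$ has this property at fixed $N$, for all
quasi-static protocols and microcanonical initial states.

We first take a constant protocol of duration $1/\epsilon$. By
(\ref{eq:LSI}), the process relaxes to $\mu$ on each shell. Given $E$, the
points $x(0)$ and $x(t_f)$ thus become independent samples of $\mu$. It
follows that $\Phi$ is $\mu$-almost surely constant on almost every shell.
By continuity, it is independent of $x$. Since $\beta>0$, we may write
$\Phi=\Psi(\Sigma,\lambda)$.

We next take a protocol from $\lambda_0$ to $\lambda_1$. We have shown that
$\Delta\Sigma\to0$, so $\Psi(\Sigma,\lambda_1)=\Psi(\Sigma,\lambda_0)$ for
almost every initial value of $\Sigma$, and hence for every value. We
conclude that {\it $\Phi$ is a function of $\Sigma$ alone} on any region in
which the level sets of $\Sigma$ are connected.

In particular, $\tilde S$ is not an invariant at finite $N$, because it
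fluctuates within a shell. Nor is $S_*=\Sigma+\ln\beta$, unless the
temperature is constant along the adiabats. Their conservation
in~\cite{MS} is a statement to leading order in $N$.

\section{Inequality}\label{sec:inequality}

We now prove (\ref{eq:main}). The central step is the estimate
\begin{equation}
\bra e^{a\Delta\Sigma}\,g(U(t_f),x(t_f))\ket\le e^{G(a)}\|\rho_0\|\,\|g\|
\label{eq:op}
\end{equation}
for real $a$ and $g\ge0$. We take $a\ne0$, since the case $a=0$ is
(\ref{eq:FK}) below with $W=0$.

\subsection{Tilted entropy}

For $h\in\mathbb{R}^d$, we define $\Sigma_h$, $\beta_h$ and $\bar x_h$ by
replacing $S$ with $S+h\cdot x$. These are auxiliary functions, and the
dynamics is not changed. The relations (\ref{eq:first}) hold for them, and
multiplying (\ref{eq:b}) by $e^{h\cdot x}$ and integrating gives
$0<\beta_h\le b$. Moreover, $\nabla_h\Sigma_h$ is a weighted average of
$x$, so it lies in $K$.

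We fix $\delta>0$ and choose $h(t)=\delta\,{\rm sgn}(a)\,u(t)$. Along a
trajectory,
\begin{equation}
d\Sigma_h=\beta_h(x-\bar x_h)\cdot d\lambda+\nabla_h\Sigma_h\cdot dh .
\end{equation}
At fixed $(E,\lambda)$, we move $h$ linearly from $0$ to $h(0)$ at the
initial time, across each of its jumps, and from $h(t_f)$ to $0$ at the
final time. Then $h$ traces a closed loop of length $\delta\Theta$, and the
total change in $\Sigma_h$ is $\Delta\Sigma$. Because $\oint dh=0$, we may
subtract any point of $K$ from $\nabla_h\Sigma_h$, which gives
$|\oint\nabla_h\Sigma_h\cdot dh|\le\delta\ell\Theta$. Therefore,
\begin{equation}
a\Delta\Sigma\le|a|\delta\ell\Theta+\int_0^{t_f}dt\,W,\qquad
W=k\,(q-q_\delta). \label{eq:tilt}
\end{equation}
Here $q={\rm sgn}(a)\,u\cdot x$, $q_\delta$ is the mean of $q$ under the
probability measure proportional to $e^{\delta q}\mu$, and
$k=|a|\beta_h|\dot\lambda|\le|a|b|\dot\lambda|$. Both $k$ and $q_\delta$
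are constant on each shell.

\subsection{Reduction to an energy shell}

Write $\En=\int|\nabla f|^2d\mu$. Suppose that a piecewise continuous
function $\kappa(t)$ satisfies
\begin{equation}
\int Wf^2d\mu-L\En\le\kappa(t) \label{eq:kappa}
\end{equation}
on every shell with $(E,\lambda(t))\in\mathcal{R}$, for all $f$ with
$\int f^2d\mu=1$. We show that
\begin{equation}
\bra e^{\int_0^{t_f}dt\,W}g\ket\le
e^{\int_0^{t_f}dt\,\kappa}\,\|\rho_0\|\,\|g\| . \label{eq:FK}
\end{equation}

First, we freeze $\lambda$, $W$ and $\kappa$. The process then stays on a
shell, with the generator
$\mathcal{L}=e^{-\tilde S}\nabla\cdot e^{\tilde S}\Lm\nabla+v\cdot\nabla$.
For $\psi=e^{t(\mathcal{L}+W)}g$, integration by parts gives
\begin{equation}
\frac12\der{}{t}\int\psi^2d\mu
=\int\left(W\psi^2-\nabla\psi\cdot\Lm\nabla\psi\right)d\mu
\le\kappa\int\psi^2d\mu ,
\end{equation}
where the term with $v$ and the boundary terms vanish. Integrating with
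$\omega\,dE$, we obtain $\|\psi\|\le e^{\kappa t}\|g\|$. Functions are set
to zero outside $\mathcal{R}$, which the process does not leave.

Next, we replace $\lambda(t)$ by a fine step function and freeze $W$ and
$\kappa$ on each step. A jump of $\lambda$ changes neither $(U,x)$ nor $m$,
so the bounds for the successive steps multiply. The Cauchy--Schwarz
inequality for the initial average then gives (\ref{eq:FK}) for the step
protocol. As the step size tends to zero, the processes are tight and every
limit solves (\ref{eq:x}) and (\ref{eq:E}). By uniqueness, they converge in
law to the original process. Since $W$ is bounded, continuous in the state
and piecewise continuous in time, (\ref{eq:FK}) follows for continuous $g$
with compact support, and then for all $g\in L^2(m)$ by density.

\subsection{Estimates on a shell}

Let $\Lambda(\delta)=\ln\int e^{\delta q}d\mu$. This function is convex and
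vanishes at $0$, so
$\Lambda(\delta)\le\delta\Lambda'(\delta)=\delta q_\delta$. The relative
entropy of $f^2\mu$ with respect to $e^{\delta q-\Lambda}\mu$ is
non-negative. Hence
\begin{equation}
\int(q-q_\delta)f^2d\mu\le\frac1\delta\int f^2\ln f^2\,d\mu .
\label{eq:DV}
\end{equation}

For a log-concave probability measure $\mu$ on a convex set, the HWI
inequality~\cite{OV,Villani} states that
$\int f^2\ln f^2d\mu\le2\,W_2(f^2\mu,\mu)\sqrt{\En}$, where $W_2$ is the
quadratic Wasserstein distance. Here $W_2\le\ell$. The left-hand side of
(\ref{eq:kappa}) is therefore at most
\begin{equation}
\frac{2k\ell}{\delta}\sqrt{\En}-L\En\le\frac{k^2\ell^2}{L\delta^2}
\le\frac{a^2b^2\ell^2|\dot\lambda|^2}{L\delta^2}.
\end{equation}
Since $\int dt\,|\dot\lambda|^2\le\epsilon D$, (\ref{eq:tilt}) and
(\ref{eq:FK}) give (\ref{eq:op}) with the exponent
\begin{equation}
|a|\delta\ell\Theta+\frac{a^2b^2\ell^2\epsilon D}{L\delta^2}.
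\end{equation}
Choosing $\delta$ so that the two terms are equal, we obtain $G_1$.

Alternatively, (\ref{eq:DV}) and (\ref{eq:LSI}) bound the left-hand side of
(\ref{eq:kappa}) by $(kc/\delta-L)\En$. For $\delta=|a|bc\epsilon/L$, we
can take $\kappa=0$. The exponent is then $|a|\delta\ell\Theta=G_3(a)$.

For $d=1$, we use the Hardy-type inequality
\begin{equation}
\int(q-q_\delta)f^2d\mu\le\frac{8\ell}{\delta^2}\,\En . \label{eq:Hardy}
\end{equation}
To prove it, we may assume that $q=x$ and $K=[x_-,x_+]$. Let
$\varphi=\tilde S+\delta x$, and consider the Stein kernel of the tilted
measure,
\begin{equation}
T(x)=e^{-\varphi(x)}\int_{x_-}^{x}dy\,(q_\delta-y)\,e^{\varphi(y)} .
\end{equation}
It satisfies $T\ge0$, $T(x_\pm)=0$ and $T'+\varphi'T=q_\delta-x$. At a
point where $\varphi'(x)>0$, concavity gives
$\varphi(y)-\varphi(x)\le\varphi'(x)(y-x)$, so that
$T(x)\le\ell/\varphi'(x)$. Thus $\varphi'T\le\ell$ everywhere. We set
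$k_0=\delta^2/(8\ell)$ and $w=\min(k_0T,\delta/2)$, and claim that
\begin{equation}
w'+\tilde S'w+w^2+k_0(x-q_\delta)\le0 \label{eq:Ric}
\end{equation}
almost everywhere. Where $w=k_0T$, the left-hand side equals
$w(w-\delta)\le0$. Where $w=\delta/2<k_0T$, we have $w'=0$ and
$\varphi'w\le k_0\ell$, so the left-hand side is at most
$2k_0\ell-\delta^2/4=0$. Because $w$ vanishes at both ends, integration by
parts and (\ref{eq:Ric}) give
\begin{eqnarray}
0\le\int(f'-wf)^2d\mu&=&\En+\int(w'+\tilde S'w+w^2)f^2d\mu\nonumber\\
&\le&\En-k_0\int(x-q_\delta)f^2d\mu ,
\end{eqnarray}
which is (\ref{eq:Hardy}). For $\delta^2=8|a|b\ell\epsilon/L$, we can again
take $\kappa=0$, and the exponent is $|a|\delta\ell\Theta=G_2(a)$. This
completes the proof of (\ref{eq:op}).

\subsection{Sum over final states}

By definition, the set $\{\Sigma\le s\}$ has $m$-measure $e^s$ for every
$\lambda$ and every value $s$ that $\Sigma$ takes. At $\lambda=\lambda(t_f)$,
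the functions
\begin{equation}
g_1={\bf 1}(\Sigma\le\Sigma_0),\qquad
g_2=e^{\Sigma_0-\Sigma}\,{\bf 1}(\Sigma>\Sigma_0)
\end{equation}
therefore satisfy $\|g_1\|^2\le e^{\Sigma_0}$ and
$\|g_2\|^2\le\int_{\Sigma_0}^\infty ds\,e^{2\Sigma_0-s}=e^{\Sigma_0}$.
Since $\Sigma(0)\le\Sigma_0$, every trajectory satisfies
$1\le g_1+e^{\Delta\Sigma}g_2$, with $g_1$ and $g_2$ evaluated at $t_f$. We
multiply this by $e^{\eta\Delta\Sigma}$ and apply (\ref{eq:op}) with
$a=\eta$ and $a=\eta+1$. Together with (\ref{eq:WT}), this proves
(\ref{eq:main}).

\section{Examples}\label{sec:examples}

We show that the exponents in (\ref{eq:uniform}) cannot be increased. Let
\begin{equation}
S=U+Ns(y),\qquad y=x/N\in K_1,\qquad\Lm=N,\qquad v=0,
\end{equation}
where $s$ is concave and $K_1$ is a fixed convex set, and take a
microcanonical initial state with $\sigma=1$. Then $b=1$, the scaling
(\ref{eq:ext}) holds, and
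$\Sigma=E+\ln\int dx\,e^{N(s-\lambda\cdot y)}$. The Langevin equation is
\begin{equation}
\dot y=\nabla_ys-\lambda+\sqrt{2/N}\,\xi ,
\end{equation}
with reflection at $\partial K_1$.

Suppose that $s-\lambda(0)\cdot y$ has a unique maximizer, and let
$N\to\infty$ at fixed $\epsilon$. The initial distribution concentrates at
the maximizer. By Gronwall's inequality, $y(t)$ converges to the noiseless
solution starting there. Along this solution,
$d(s-\lambda\cdot y)/dt=|\dot y|^2-\dot\lambda\cdot y$. With
$J(\lambda)=\max_y(s-\lambda\cdot y)$, we obtain
\begin{equation}
\fl\lim_{N\to\infty}\frac{\bra B\ket}{N}
=\int y\cdot d\lambda+\Delta J
=\int_0^{t_f}dt\,|\dot y|^2+\Big[J-s+\lambda\cdot y\Big]_0^{t_f}
\ge\int_0^{t_f}dt\,|\dot y|^2 , \label{eq:lower}
\end{equation}
because the bracket vanishes at $t=0$ and is non-negative at $t=t_f$. As
$\ln\bra e^{\eta|B|}\ket\ge\eta\bra B\ket$, it suffices to bound the last
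integral from below.

\subsection{One variable}

We take $K_1=[0,1]$ and $s=0$, which describes two coexisting phases at
$\lambda=0$. Let $\lambda=-1+\epsilon t$ with $t_f=2/\epsilon$ and
$\epsilon\le1/2$. The solution stays at $y=1$ until $t=1/\epsilon$. It then
obeys $\dot y=-\epsilon(t-1/\epsilon)$ and reaches $y=0$ after a further
time $\sqrt{2/\epsilon}$. Hence
\begin{equation}
\lim_{N\to\infty}\frac{\bra B\ket}{N}\ge\frac{2\sqrt2}{3}\,\epsilon^{1/2}.
\end{equation}
The exponent $1/2$ is thus optimal. During the crossing, the thermodynamic
force reaches $\sqrt{2\epsilon}$, so this trajectory lies outside the class
treated in~\cite{MS,BM1,BM2}.

\subsection{Two variables}

We take for $K_1$ the disk of radius $2$ about the origin. For an integer
$j\ge3$, let $n=2\pi j$ and $\epsilon=n^{-3}$, and define
\begin{equation}
s(y)=-\frac{y_1^2}{2}-\frac{R^2}{20n^2},\qquad R=y_2-\sin ny_1 .
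\end{equation}
The Hessian of $-s$ has the diagonal entry $\partial_2^2(-s)=1/(10n^2)$ and
the determinant $[1+(R/10)\sin ny_1]/(10n^2)$. Both are positive because
$|R|\le3$, so $s$ is concave. We use the protocol
$\lambda=(-\epsilon t,0)$ with $t_f=1/\epsilon$. The parameters
$\ell/N=4$, $L/N=1$, $b=D=1$ and $\Theta=2$ do not depend on $n$.

The noiseless solution starts at the origin. In terms of
$\tau=t/n^2\in[0,n]$ and $z=ny_1-\tau$, it obeys
\begin{equation}
\der{z}{\tau}=n^2\left(-z+\frac{R}{10}\cos ny_1\right)-1,\qquad
\der{y_2}{\tau}=-\frac{R}{10}.
\end{equation}
The second equation keeps $|y_2|\le1$, and hence $|R|\le2$. The first then
gives $|z|\le1/5+n^{-2}\le1/4$. In particular, the solution never touches
the wall. On $[0,n]$, the integrals of $|\sin\tau|$ and $|\cos\tau|$ equal
$4j$, and that of $\sin^2\tau$ equals $\pi j$. Therefore,
\begin{eqnarray}
\int_0^nd\tau\,\sin(\tau+z)\sin\tau\ge(\pi-1)j,\\
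\int_0^nd\tau\,y_2\sin\tau
=-y_2(n)+\int_0^nd\tau\,\der{y_2}{\tau}\cos\tau\le1+\frac{4j}{5}.
\end{eqnarray}
Subtracting, we find $-\int_0^nd\tau\,R\sin\tau\ge(\pi-9/5)j-1\ge j$. The
Cauchy--Schwarz inequality gives $\int_0^nd\tau\,R^2\ge j/\pi$, and
(\ref{eq:lower}) yields
\begin{equation}
\lim_{N\to\infty}\frac{\bra B\ket}{N}
\ge\frac{1}{100n^2}\int_0^nd\tau\,R^2
\ge\frac{\epsilon^{1/3}}{200\pi^2}.
\end{equation}
Thus, no exponent larger than $1/3$ can hold uniformly over concave
entropies. The entropy in this example depends on $\epsilon$. Its
equilibrium state zigzags in the soft direction $y_2$ while $y_1$ advances,
which is impossible with one variable. For $d>2$, we add decoupled
variables with quadratic entropies and take a ball for $K_1$.

\section{Concluding remarks}\label{remarks}

Since (\ref{eq:main}) does not contain $d$, it also applies to spatially
extended systems. Consider $d=N$ local variables in $[-1,1]$ with a concave
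entropy and $\Lm=1$, driven by a uniform field at rate $\epsilon$. The
diameter, the length of the protocol and its speed each carry a factor
$\sqrt N$. The coefficients of $G_1$ and $G_3$ are again
$O(N\epsilon^{1/3})$ and $O(N^2\epsilon)$, so (\ref{eq:uniform}) holds with
$\alpha=1/3$.

A Brownian particle in a heat bath, proposed as a problem in~\cite{MS}, is
included as well. For $S=b[U-\phi(x)]$ with a convex potential $\phi$, the
quantity $\Delta\Sigma$ is $b$ times the dissipated work. The coupling to
$\lambda$ need not be linear. If $E=U+\phi(x,\lambda)$ and $\tilde S$ is
concave, we tilt by $\delta q$ with
$q={\rm sgn}(a)\,u\cdot\nabla_\lambda\phi$. The proofs of $G_1$ and $G_3$
then go through with $\Theta\ell$ replaced by the length of the loop traced
by $q$, measured by its oscillation over $K$.

Concavity cannot simply be dropped from (\ref{eq:uniform}). With a
metastable state, hysteresis produces an extensive entropy when
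$N\to\infty$ is taken first~\cite{WCQ}. At fixed $N$, however,
(\ref{eq:LSI}) holds with some finite $c$ for any smooth $\tilde S$. The
bound $G_3$, the symmetry (\ref{eq:fixedN}) and the uniqueness of the
invariant therefore remain valid without concavity.

The transformation (\ref{eq:trans}) shifts the variable conjugate to the
energy by an amount proportional to $\eta\beta$. If $\hbar\theta$ is read
as a time, it has the form of (\ref{eq:SY}). We offer this only as an
interpretation, because we have not derived the action from microscopic
dynamics.

Our proof uses a bounded domain, a non-degenerate Onsager matrix, and an
initial energy shell of non-zero width, which enters (\ref{eq:abs}) only
through $\ln M$. Jump processes and degenerate Onsager matrices, for which
the near-equilibrium symmetry is known~\cite{BM1,BM2}, are not covered.
Finding the optimal exponents for these dynamics remains an open problem.

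\section*{References}
\begin{thebibliography}{99}
\bibitem{SY} Sasa S and Yokokura Y 2016 {\it Phys. Rev. Lett.} {\bf 116} 140601
\bibitem{SSY} Sasa S, Sugiura S and Yokokura Y 2019 {\it Phys. Rev.} E {\bf 99} 022109
\bibitem{BGT} Bravetti A, Garc\'ia-Ariza M \'A and Tapias D 2023 {\it Entropy} {\bf 25} 1082
\bibitem{MSR} Martin P C, Siggia E D and Rose H A 1973 {\it Phys. Rev.} A {\bf 8} 423;
Janssen H K 1976 {\it Z. Phys.} B {\bf 23} 377;
De Dominicis C 1976 {\it J. Phys. Colloques} {\bf 37} C1-247
\bibitem{MS} Minami Y and Sasa S 2019 Thermodynamic entropy as a Noether invariant in a Langevin equation, arXiv:1909.13205
\bibitem{BM1} Beyen A and Maes C 2024 Entropy as Noether charge for quasistatic gradient flow, arXiv:2406.16819
\bibitem{BM2} Beyen A and Maes C 2024 Noether's theorem applied to GENERIC, arXiv:2408.16691
\bibitem{Hertz} Hertz P 1910 {\it Ann. Phys., Lpz.} {\bf 33} 225, 537
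\bibitem{Ott} Ott E 1979 {\it Phys. Rev. Lett.} {\bf 42} 1628
\bibitem{Jarzynski} Jarzynski C 1993 {\it Phys. Rev. Lett.} {\bf 71} 839
\bibitem{Khasminskii} Khasminskii R Z 1968 {\it Kybernetika} {\bf 4} 260
\bibitem{SC} Sivak D A and Crooks G E 2012 {\it Phys. Rev. Lett.} {\bf 108} 190602
\bibitem{Deffner} Deffner S 2017 Kibble--Zurek scaling of the irreversible entropy production, arXiv:1710.03802
\bibitem{WCQ} Wu Y-X {\it et al} 2024 Ergodicity breaking and scaling relations for finite-time first-order phase transition, arXiv:2401.15592
\bibitem{GTC} Guo W, Tao M and Chen Y 2025 Complexity analysis of normalizing constant estimation: from Jarzynski equality to annealed importance sampling and beyond, arXiv:2502.04575
\bibitem{Davies} Davies E B 1987 {\it Am. J. Math.} {\bf 109} 319
\bibitem{Wu} Wu L 2000 {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 36} 435
\bibitem{OV} Otto F and Villani C 2000 {\it J. Funct. Anal.} {\bf 173} 361
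\bibitem{Villani} Villani C 2009 {\it Optimal Transport: Old and New} (Berlin: Springer) chapters 20 and 30
\bibitem{LS} Lions P-L and Sznitman A-S 1984 {\it Commun. Pure Appl. Math.} {\bf 37} 511
\bibitem{Tanaka} Tanaka H 1979 {\it Hiroshima Math. J.} {\bf 9} 163
\bibitem{BGL} Bakry D, Gentil I and Ledoux M 2014 {\it Analysis and Geometry of Markov Diffusion Operators} (Cham: Springer) chapter 5
\end{thebibliography}

\end{document}
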